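\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}

\title{The Numerical Index of Real $L_p$ Spaces Near $p=2$}
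\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The numerical index of real $L_p$ was conjectured to be $M_p$, the numerical radius of a quarter turn of $\ell_p^2$. This is true in dimension two and false in higher dimensions, where the known bounds leave a factor of about $12$ near $p=2$. We prove that, for $p\ne2$ close to $2$ and in every dimension from three to infinity,
\[
e^{-C/|p-2|}\le M_p-n(L_p(\mu))\le e^{-c/|p-2|},
\]
with absolute constants $c,C>0$. This determines the complete asymptotic expansion of the numerical index at $p=2$. We also prove the conjectured inequality, for every $p$ and in every dimension, for matrices with zero diagonal.
\end{abstract}

\section{Introduction}

The numerical index measures how much of the norm of an operator can be detected by its numerical range. All Banach spaces in this paper are real. For a bounded operator $T$ on $X$, put
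\[
v(T):=\sup\{|x^*(Tx)|:\ \norm{x}=\norm{x^*}=x^*(x)=1\},
\qquad
n(X):=\inf_{\norm T=1}v(T).
\]
These are the numerical radius of $T$ and the numerical index of $X$. Let $1<p<\infty$, let $q=p/(p-1)$, and write $u^\#=|u|^{p-1}\operatorname{sgn}u$. On $L_p(\mu)$ we have $v(T)=\sup_{\norm u=1}|\langle Tu,u^\#\rangle|$.

The problem of finding $n(L_p(\mu))$ goes back to Duncan, McGregor, Pryce and White \cite{DMPW}; see the survey \cite{KMP}. Mart\'in, Mer\'i and Popov \cite[Problem~5.1]{MMP2} proposed the value
\[
M_p:=\max_{0\le t\le1}\frac{|t-t^{p-1}|}{1+t^p}=v(J),
\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ \text{on }\ell_p^2 .
\]
Chiclana \cite{Chi} proved that $n(\ell_p^2)=M_p$, while Colbrook \cite{Col} showed that $n(\ell_p^3)<M_p$ for $p\neq2$. The disproof leaves open whether $M_p$ is even a good approximation to the index. Our main result shows that, near $p=2$, it is correct up to an exponentially small error, and that an error of this kind does occur.

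\begin{theorem}\label{thm:main}
There are absolute constants $c,C,\eps_0>0$ such that, if $0<|p-2|\le\eps_0$ and $3\le\dim L_p(\mu)\le\infty$, then
\[
e^{-C/|p-2|}\le M_p-n(L_p(\mu))\le e^{-c/|p-2|}.
\]
\end{theorem}

Let $z=1.19967\ldots$ be the positive root of $z\tanh z=1$, and let $\Lambda=z/\cosh z=0.66274\ldots$ be the Laplace limit constant. With $\eta=|1-2/p|$, the number $M_p$ is the sum of a convergent odd power series in $\eta$ for small $\eta$ (see Section~\ref{sec:prelim}).

\begin{corollary}
This power series is the asymptotic expansion of $n(L_p[0,1])$ as $p\to2$, although its sum is different from $n(L_p[0,1])$. In particular,
\[
n(L_p[0,1])=\Lambda\eta+\frac{\Lambda z^2}{6}\,\eta^3+O(\eta^5).
\]
\end{corollary}

The lower bound for the index comes from an inequality with no error term.

\begin{theorem}\label{thm:exact}
There are absolute constants $c_0,\eps_0>0$ with the following property. Let $2<p\le2+\eps_0$, let $T$ be an operator on $\ell_p^m$, and let $u,w\in\ell_p^m$ satisfy
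\begin{equation}\label{eq:comparable}
e^{-c_0/(p-2)}|w_j|\le|u_j|\le e^{c_0/(p-2)}|w_j|\qquad(1\le j\le m).
\end{equation}
Then
\[
M_p\,|\langle Tu,w^\#\rangle|\le v(T)\Bigl(\frac{\norm u^p}{p}+\frac{\norm w^p}{q}\Bigr).
\]
\end{theorem}

Thus the conjectured inequality $v(T)\ge M_p\norm T$ can fail only if, for every norming vector $u$, some coordinates of $u$ and $Tu/\norm T$ have exponentially different sizes. There is a second obstruction, valid for all $p$.

\begin{theorem}\label{thm:diag}
Let $1<p<\infty$. If the matrix of an operator $T$ on $\ell_p^m$ has zero diagonal, then $v(T)\ge M_p\norm T$.
\end{theorem}

The matrix $J$ shows that the constant $M_p$ in the last two theorems is optimal. We do not obtain the exact value of $n(L_p)$ for a fixed $p$, and we do not compute the constants $c,C,\eps_0$.

\subsection*{Related work}

The formula for $\ell_p^2$ was established on increasing ranges of $p$ in \cite{MQ1,MZ,MQ2} before its proof in \cite{Chi}. The sequence $n(\ell_p^m)$ is nonincreasing, and
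\begin{equation}\label{eq:inf}
n(L_p(\mu))=\inf_m n(\ell_p^m)\qquad\text{if }\dim L_p(\mu)=\infty;
\end{equation}
see \cite{EK} and \cite[Proposition~6.1]{MMPR}. Mart\'in, Mer\'i and Popov proved in \cite{MMP1} that the index is positive for $p\ne2$. In \cite{MMP2} they obtained
\[
n(L_p(\mu))\ge\frac{M_p}{6\,p^{1/p}q^{1/q}},
\]
which is the best lower bound we have found in the literature. It is asymptotic to $M_p/12$ as $p\to2$. The rounding procedure used below descends from their idea of writing a vector as an average of vectors with prescribed moduli.

Perelmuter \cite{Per} disproved the complex version of the conjecture. We know Colbrook's manuscript only through the account in \cite{Per}. Our example in Section~\ref{sec:example} uses the perturbation mechanism described there, and our contribution to that half of Theorem~\ref{thm:main} is the uniformity in $p$.

Section~\ref{sec:prelim} introduces the rounding procedure. Section~\ref{sec:estimates} states the main estimates, and Section~\ref{sec:theorems} deduces the theorems from them. The estimates are proved in the last four sections.

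\section{Preliminaries}\label{sec:prelim}

Passing to adjoints gives $n(\ell_p^m)=n(\ell_q^m)$ and $M_p=M_q$. We therefore assume $p>2$, and write $\eps=p-2$ and $M=M_p$. The letter $K$ denotes positive absolute constants which may change from line to line. The constants in $O(\cdot)$ are absolute, and $o(1)$ denotes a quantity bounded by a function of $\eps$ alone that tends to $0$ with $\eps$.

For $F\in\R^2$ let
\[
R(F):=\langle JF,F^\#\rangle=F_2F_1^\#-F_1F_2^\# .
\]
As in \cite[Section~7]{Chi}, the substitution $|F_2/F_1|^p=e^{-2s}$ gives
\begin{equation}\label{eq:hyp}
\frac{R(F)}{\norm F_p^p}=\operatorname{sgn}(F_1F_2)\,\frac{\sinh(\eta s)}{\cosh s},\qquad \eta=\frac\eps p .
\end{equation}
The function $\sinh(\eta s)/\cosh s$ has a single critical point on $(0,\infty)$, given by $\tanh(\eta s)\tanh s=\eta$. Hence the maximum defining $M$ is attained at a unique $t\in(0,1)$. Put $\alpha=\arctan t$.

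As $\eps\to0$, the function $\sinh(\eta s)/(\eta\cosh s)$ tends to $s/\cosh s$, uniformly on $\R$ and in $C^2$ on compact sets. The limit has a unique maximum, at $s=z$, and it is nondegenerate. The implicit function theorem shows that $M/\eta$ is analytic in $\eta^2$, with $M/\eta=\Lambda(1+z^2\eta^2/6+O(\eta^4))$. Moreover,
\begin{equation}\label{eq:limits}
pM/\eps\to\Lambda,\qquad t\to e^{-z},\qquad \alpha\to\alpha_0:=\arctan e^{-z},
\end{equation}
and $z\tanh z=1$ yields
\begin{equation}\label{eq:alpha}
\sin2\alpha_0=1/\cosh z,\qquad 1+i\Lambda=ze^{2i\alpha_0}.
\end{equation}

For a sign $\sigma=\pm1$, the set on which $\sigma R(F)=M\norm F_p^p$ is the pair of lines
\[
Z_\sigma=\R(1,\sigma t)\cup\R(-\sigma t,1),
\]
which are exchanged by $J$. The gradient of $\sigma R(F)-M\norm F_p^p$ vanishes on $Z_\sigma$. Thus, for $F\in Z_\sigma$,
\begin{align}
(p-1)F_2F_1^\#-F_1F_2^\#&=\sigma pM|F_1|^p,\label{eq:stat1}\\
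F_1^\#&=(p-1)|F_2|^\eps F_1+\sigma pMF_2^\#.\label{eq:stat2}
\end{align}

These lines divide the plane into four sectors. Suppose that $(a_1,a_2)$ lies in one of the two sectors given by $-t\le\sigma a_1/a_2\le1/t$. Its \emph{$\sigma$-rounding} is the random vector $F\in Z_\sigma$ with
\[
F_2=a_2,\qquad F_1\in\{-\sigma ta_2,\ \sigma a_2/t\},\qquad \E F_1=a_1 .
\]
By \eqref{eq:stat2},
\begin{equation}\label{eq:round}
\begin{aligned}
\E F_1^\#&=(p-1)|a_2|^\eps a_1+\sigma pMa_2^\#,\\
\operatorname{Cov}(F_1,F_1^\#)&=(p-1)|a_2|^\eps(\sigma a_1+ta_2)(a_2/t-\sigma a_1).
\end{aligned}
\end{equation}
In the other two sectors we round along vertical segments instead. Points of $Z_\sigma$ are not moved. Rounding commutes with $J$ and with real scalars, and one coordinate of $F$ is always deterministic.

Call a function $a$ on $\R$ \emph{antiperiodic} if $a(\theta+\pi)=-a(\theta)$. We let $J$ act on functions by $Jf(\theta)=f(\theta-\pi/2)$. For antiperiodic $a$, this induces the action of the matrix $J$ on the vector $(a,Ja)$. Given a continuous real antiperiodic $a$, let $F(\theta)$ be the $\sigma$-rounding of $(a(\theta),Ja(\theta))$, and put
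\[
b=\E F_1^\#,\qquad\kappa=\operatorname{Cov}(F_1,F_1^\#).
\]
We call $(a,b,\kappa)$ a \emph{$\sigma$-triple}. Here $b$ is antiperiodic, $\kappa$ is $\pi$-periodic, $Jb=\E F_2^\#$, and $(Ja,Jb,J\kappa)$ is again a $\sigma$-triple. Since one coordinate of $F$ is deterministic, \eqref{eq:stat1} gives
\begin{equation}\label{eq:cost}
(p-1)(Ja)\,b-a\,(Jb)=\sigma pM\,\E|F_1|^p .
\end{equation}

Finally, let $\cB$ be the space of continuous $2\pi$-periodic functions whose second derivative is a finite measure, with the norm
\[
\norm f=\norm f_\infty+|f''|([0,2\pi)).
\]
Norms of functions of $\theta$, and of forms acting on them, always refer to $\cB$. We use the following standard properties of functions of bounded variation.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $\norm{f'}_\infty\le\norm f$ and $\norm{fg}\le K\norm f\norm g$. If $\Phi$ is $C^2$ on a convex set containing the range of $f$, then $\norm{\Phi\circ f}\le K\norm\Phi_{C^2}(1+\norm f)^2$.
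\item If $f$ is continuous, and is $C^2$ on the closed intervals cut out by a translate of $\frac\pi2\Z$, then $\norm f$ is at most $K$ times the largest of its $C^2$ norms on those intervals.
\item If $\xi(\theta)=\theta+\phi+g(\theta)$, where $\phi\in\R$ and $g$ is real with $\norm g\le\frac12$, then $\norm{f\circ\xi}\le K\norm f$.
\end{enumerate}
For (B3), note that $\xi$ is increasing, so composition with it preserves total variation.

\section{The main estimates}\label{sec:estimates}

We encode the difference between an arbitrary operator and $J/M$ in a bilinear form which does not see the dimension. Fix $0<r\le\frac12$, and put
\[
\Theta=\{\theta:\ |\cos\theta|\ge r,\ |\sin\theta|\ge r\},\qquad
\lambda=\eps+\eps\log(1/r),\qquad x(\theta)=\cos\theta .
\]
Let $\cE(h,k)$ be a finite real linear combination of products $h(\theta)k(\theta')$ with $\theta,\theta'\in\Theta$, acting on real antiperiodic functions. Let $\cL$ be a finite real linear combination of point evaluations, acting on real $\pi$-periodic functions. We call $(\cE,\cL)$ \emph{admissible} if
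\[
\sigma\bigl(\cE(a,b)+\cL(\kappa)\bigr)\le0
\qquad\text{for both signs $\sigma$ and all $\sigma$-triples $(a,b,\kappa)$.}
\]
Theorem~\ref{thm:exact} will follow once we show that $\cE(x,Jx^\#)\le0$ for admissible pairs when $\lambda$ is small.

Split $\cE=\cE_0+\cE_1$ and $\cL=\cL_0+\cL_1$, where
\[
\cE_0(h,k)=\tfrac12\bigl(\cE(h,k)+\cE(Jh,Jk)\bigr),\qquad
\cL_0(f)=\tfrac12\cL(f+Jf).
\]
Applying admissibility to a triple and to its image under $J$, we obtain
\begin{equation}\label{eq:split}
\sigma\bigl(\cE_0(a,b)+\cL_0(\kappa)\bigr)\le-\bigl|\cE_1(a,b)+\cL_1(\kappa)\bigr| .
\end{equation}
Let $\cS$ and $\mathcal A$ be the symmetric and antisymmetric parts of $\cE_0$, and set $\cP(h,k)=-\eps\mathcal A(h,Jk)$. Since $J^2=-1$ on antiperiodic functions, $\cS$ and $\cP$ are both symmetric and $J$-invariant, and
\begin{equation}\label{eq:SP}
\cE_0(h,k)=\cS(h,k)+\eps^{-1}\cP(h,Jk),\qquad \cP(h,Jh)=0 .
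\end{equation}
Define
\[
N:=\norm\cP+\norm\cS+\norm{\cL_0}.
\]

The first estimate says that a single value of $\cP$ controls the whole $J$-invariant part.

\begin{lemma}\label{lem:inv}
If $\eps$ is below an absolute constant and $(\cE,\cL)$ is admissible, then $N\le K\,\cP(x,x)$.
\end{lemma}

The second estimate handles the remaining part at the one pair of functions that we need.

\begin{lemma}\label{lem:anti}
If $\eps$ is below an absolute constant, $\lambda\le1$ and $(\cE,\cL)$ is admissible, then
\[
|\cE_1(x,Jx^\#)|\le K\lambda N/\eps .
\]
\end{lemma}

The exponential scale comes from the following observation. The function $\tilde x=x\max(|x|,r)^\eps$ agrees with $x^\#$ on $\Theta$, and
\begin{equation}\label{eq:xtilde}
\norm{\tilde x-x}\le K\lambda .
\end{equation}
Indeed, the derivative of $s\mapsto s\max(|s|,r)^\eps-s$ is even, and on $[0,1]$ it increases from $r^\eps-1$ to $\eps$. Its supremum and its variation are thus $O(\lambda)$, and the cosine is piecewise monotone. Notice that $\lambda$ can be small while $r$ is exponentially small in $1/\eps$.

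The last estimate goes in the opposite direction.

\begin{lemma}\label{lem:example}
There is an absolute constant $C$ such that $n(\ell_p^3)\le M-e^{-C/\eps}$ for all small $\eps$.
\end{lemma}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:exact} and \ref{thm:diag}}\label{sec:theorems}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By homogeneity, and after replacing $T$ by $-T$ if necessary, it suffices to prove that $v(T)\le1$ implies
\[
\langle Tu,w^\#\rangle\le\frac1M\Bigl(\frac{\norm u^p}p+\frac{\norm w^p}q\Bigr).
\]
Take $r=\frac12e^{-c_0/\eps}$, so that $\lambda\le c_0+2\eps$. By \eqref{eq:comparable} we can write $(u_j,w_j)=\rho_j(\cos\theta_j,\sin\theta_j)$ with $\rho_j\ge0$ and $\theta_j\in\Theta$. Define
\begin{align*}
\cE(h,k)&=\sum_{i,j}T_{ij}\,\rho_jh(\theta_j)\,\rho_i^{p-1}k(\theta_i)
-\frac1{pM}\sum_j\rho_j^p\bigl[(p-1)(Jh)k-h(Jk)\bigr](\theta_j),\\
\cL(f)&=\sum_jT_{jj}\,\rho_j^pf(\theta_j).
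\end{align*}
Only points of $\Theta$ occur, because $\Theta$ is invariant under translation by $\pi/2$.

Let $(a,b,\kappa)$ be a $\sigma$-triple. Take independent random variables $U_j$, where $U_j$ is distributed as $\rho_jF_1(\theta_j)$. By independence and \eqref{eq:cost},
\[
\sigma\bigl(\cE(a,b)+\cL(\kappa)\bigr)=\sigma\,\E\langle TU,U^\#\rangle-\E\norm U^p\le0 .
\]
Hence the pair is admissible. Since $Jx=\sin$ and $J^2x=-x$,
\[
\cE(x,Jx^\#)=\langle Tu,w^\#\rangle-\frac1M\Bigl(\frac{\norm u^p}p+\frac{\norm w^p}q\Bigr).
\]
On the other hand, \eqref{eq:SP} and \eqref{eq:xtilde} give
\[
\cE_0(x,Jx^\#)=\cS(x,J\tilde x)-\eps^{-1}\cP(x,\tilde x)
=-\eps^{-1}\cP(x,x)+O(\lambda N/\eps),
\]
where we used $\eps\le\lambda\le1$. By Lemmas~\ref{lem:inv} and~\ref{lem:anti}, we have $\cP(x,x)\ge0$ and
\[
\cE(x,Jx^\#)\le-\eps^{-1}(1-K\lambda)\,\cP(x,x).
\]
This is at most $0$ when $c_0$ and $\eps_0$ are small enough.
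\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By duality and \eqref{eq:inf} we may assume $p>2$, since $q-2$ is comparable to $2-p$ for $p<2$ near $2$. The left inequality follows from Lemma~\ref{lem:example}, \eqref{eq:inf} and the monotonicity of $n(\ell_p^m)$.

For the right inequality, let $T$ act on $\ell_p^m$, and choose unit vectors $u,w$ with $\langle Tu,w^\#\rangle=\norm T$. Put $\delta=e^{-c_0/\eps}$. Keeping signs, increase the moduli of their coordinates to
\[
|u_j'|=\max(|u_j|,\delta|w_j|),\qquad |w_j'|=\max(|w_j|,\delta|u_j|).
\]
Then $u',w'$ satisfy \eqref{eq:comparable}. Also $\norm{u-u'}_p\le\delta$ and $\norm{w^\#-(w')^\#}_q\le\delta$, while $\norm{u'}^p$ and $\norm{w'}^p$ are at most $1+\delta$. Theorem~\ref{thm:exact} gives
\[
M(1-3\delta)\norm T\le M\langle Tu',(w')^\#\rangle\le(1+\delta)\,v(T).
\]
Therefore $M-n(\ell_p^m)\le4M\delta\le\delta$ for small $\eps$ and all $m$. We conclude by \eqref{eq:inf}.
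\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
We may assume $p>2$. Choose unit vectors with $Tu=\norm Tw$. Equality in H\"older's inequality gives $T^*w^\#=\norm Tu^\#$.

Fix $\sigma$. For each $j$, choose a random vector $(U_j,W_j)\in Z_\sigma$, with one coordinate deterministic, such that $\E U_j=u_j$ and $\E W_j^\#=w_j^\#$. In the sectors where rounding is horizontal, this is the $\sigma$-rounding of $(u_j,w_j)$. In the others, we use the same two points as the $\sigma$-rounding and adjust their probabilities. Take these vectors independent. As $T$ has zero diagonal,
\[
\E\langle TU,U^\#\rangle+\E\langle TW,W^\#\rangle
=\norm T\sum_j\bigl(w_j\E U_j^\#+u_j^\#\E W_j\bigr).
\]
Now $(\E W_j-w_j)(\E U_j^\#-u_j^\#)=0$. Taking expectations in $\sigma R(U_j,W_j)=M(|U_j|^p+|W_j|^p)$, we get
\[
\sigma\bigl(w_j\E U_j^\#+u_j^\#\E W_j\bigr)
=M\,\E(|U_j|^p+|W_j|^p)+\sigma(u_jw_j^\#+u_j^\#w_j).
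\]
Sum over $j$ and over both signs. The last terms cancel, and we obtain $M\norm TQ\le v(T)Q$, where $Q=\sum_\sigma\E(\norm U^p+\norm W^p)>0$.
\end{proof}

\section{Proof of Lemma \ref{lem:inv}}\label{sec:inv}

Identify a real antiperiodic function $h$ with $\bh=h+iJh$. The functions so obtained are exactly those of the form $e^{i\theta}g$, with $g$ complex and $\pi/2$-periodic. We have $\bx=e^{i\theta}$, and $J$ becomes multiplication by $-i$. We write $\cP(\bh,\bk)$ for $\cP(h,k)$, and similarly for $\cS$. By $J$-invariance, these forms are unchanged when both arguments are multiplied by the same unimodular constant.

Let $\Gamma$ be the $\pi/2$-periodic function given on $[0,\pi/2]$ by
\begin{equation}\label{eq:Gamma}
\Gamma(\xi)=\Lambda+z\sin2\xi+i\bigl(z\cos2\xi-L(\xi)\bigr),
\qquad
L(\xi)=\log\frac{\cos(\xi-\alpha_0)}{\sin(\xi+\alpha_0)} .
\end{equation}
We have $L(0)=z$ and $L(\pi/2-\xi)=-L(\xi)$. Hence $\Gamma$ is continuous, its imaginary part vanishes on $\frac\pi2\Z$, and its mean is the positive number $\Lambda+2z/\pi$. The next lemma is proved in Section~\ref{sec:fourier}.

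\begin{lemma}\label{lem:fourier}
Every $\pi/2$-periodic $g\in\cB$ can be written as $g(\theta)=\int\Gamma(\theta+\phi)\,d\nu(\phi)$, where $\nu$ is a complex measure of total variation at most $K\norm g$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
Let $\cW$ consist of the functions $\bw=\exp(i(\theta+\phi)+g)$, where $\phi\in\R$ and $g$ is complex and $\pi/2$-periodic with $\norm g\le\frac12$. Write $\bw=\rho e^{i\xi}$, with $\rho=e^{\operatorname{Re}g}$ and $\xi=\theta+\phi+\operatorname{Im}g$. The set $\cW$ contains all $\bx+\bh$ with $\norm\bh\le\tau_0$, for an absolute $\tau_0>0$.

\smallskip
\emph{Step 1: two inequalities.}
For $\bw\in\cW$, consider the $\sigma$-triple with $\ba=e^{i\sigma\alpha}\bw$. This rotation makes $\ba$ cross $Z_\sigma$ exactly when $\xi\in\frac\pi2\Z$, whatever $\sigma$ and $p$ are. Let $\sigma=1$, $0\le\xi\le\pi/2$ and $\omega=\xi+\alpha$. Then \eqref{eq:round} reads
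\begin{align*}
\bb&=\ba\,\rho^\eps(\sin\omega)^\eps\bigl[1+e^{-i\omega}(\eps\cos\omega+pM\sin\omega)\bigr],\\
\kappa+J\kappa&=(p-1)\rho^p(\sin\omega)^\eps\,\frac{\sin2\xi}{\sin2\alpha}.
\end{align*}
For other values of $\xi$, the factors depending on $\xi$ are extended continuously with period $\pi/2$. For $\sigma=-1$ they are evaluated at $-\xi$ and conjugated. By \eqref{eq:limits}, \eqref{eq:alpha} and (B1)--(B3), the following expansions hold in $\cB$, uniformly on $\cW$:
\[
\bb=\ba\bigl(1+\eps[\log\rho+\beta_\sigma(\xi)+o(1)]\bigr),\qquad
\kappa+J\kappa=\cosh z\cdot\rho^2|\sin2\xi|+o(1).
\]
Here $\beta_\pm$ are $\pi/2$-periodic, and on $[0,\pi/2]$ they are given by
\begin{align*}
\beta_+(\xi)&=\log\sin(\xi+\alpha_0)+\tfrac12-\tfrac{i}2\Lambda+\tfrac z2e^{-2i\xi},\\
\beta_-(\xi)&=\log\cos(\xi-\alpha_0)+\tfrac12+\tfrac{i}2\Lambda-\tfrac z2e^{-2i\xi}.
\end{align*}
In particular $i(\beta_+-\beta_-)=\Gamma$. Put
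\[
Y(\bw)=\cS(\bw,\bw)+\tfrac12\cosh z\cdot\cL_0(\rho^2|\sin2\xi|).
\]
By \eqref{eq:SP},
\[
\cE_0(a,b)+\cL_0(\kappa)=Y(\bw)+\cP\bigl(\bw,-i[\log\rho+\beta_\sigma(\xi)]\bw\bigr)+o(1)N .
\]
By \eqref{eq:split}, this is nonpositive for $\sigma=1$ and nonnegative for $\sigma=-1$. Consequently, for all $\bw\in\cW$,
\begin{align}
|Y(\bw)|&\le K\norm\cP+o(1)N=:D,\label{eq:Y}\\
\cP(\bw,\Gamma(\xi)\bw)&\ge-o(1)N.\label{eq:PG}
\end{align}

\smallskip
\emph{Step 2: $N\le K\norm\cP$.}
Take $g$ real, so that $\xi=\theta+\phi$. The term $\cS(\bw,\bw)$ does not depend on $\phi$, and
\[
\int_0^{\pi/2}|\sin2(\theta+\phi)|\,e^{4i\phi}\,d\phi=-\tfrac13e^{-4i\theta}.
\]
Integrating $Y$ against $e^{4i\phi}$, we deduce from \eqref{eq:Y} that $\cL_0(\rho^2\cos4\theta)$ and $\cL_0(\rho^2\sin4\theta)$ are $O(D)$. We can take $\rho^2=1+f$ for any sufficiently small real $\pi/2$-periodic $f$. By linearity,
\[
|\cL_0(f\cos4\theta)|+|\cL_0(f\sin4\theta)|\le KD\norm f
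\]
for every real $\pi/2$-periodic $f\in\cB$. Apply this to $f\cos4\theta$ and to $f\sin4\theta$, and add, to get $|\cL_0(f)|\le KD\norm f$. Since $\cL_0$ is $J$-invariant, $\norm{\cL_0}\le KD$.

Now \eqref{eq:Y} gives $|\cS(\bw,\bw)|\le KD$ on a ball of radius $\tau_0$ about $\bx$. Second differences and polarization yield $\norm\cS\le KD$. Thus $N\le K\norm\cP+o(1)N$, and so $N\le K\norm\cP$ for small $\eps$. From now on we write the right side of \eqref{eq:PG} as $-\delta$, where $0\le\delta\le o(1)\norm\cP$.

\smallskip
\emph{Step 3: $\cP$ is almost positive.}
Replace $\bw$ by $e^{i\phi}\bw$ in \eqref{eq:PG} and average over $\phi$. The mean of $\Gamma$ is positive, so
\begin{equation}\label{eq:almost}
\cP(\bw,\bw)\ge-K\delta\qquad(\bw\in\cW).
\end{equation}
Put $\Delta=|\cP(x,x)|+\delta$. Apply \eqref{eq:almost} to $\bx\pm\tau\bh$. For $\norm\bh\le1$ and $0<\tau\le\tau_0$, we find
\begin{equation}\label{eq:CS1}
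\cP(\bh,\bh)\ge-K\Delta,\qquad
|\cP(\bx,\bh)|\le K\Delta/\tau+K\tau\norm\cP .
\end{equation}
Applying the first inequality to $\bh\pm\bk$, we also get
\begin{equation}\label{eq:CS2}
2|\cP(\bh,\bk)|\le\cP(\bh,\bh)+\cP(\bk,\bk)+K\Delta(\norm\bh+\norm\bk)^2
\end{equation}
for all $\bh,\bk$.

\smallskip
\emph{Step 4: an upper bound for $\cP$.}
Let $G_\phi(\theta)=\Gamma(\theta+\phi)e^{i\theta}$. For a small $s>0$, take $g=-s\Gamma(\theta+\phi)$ in the definition of $\bw$. Then
\[
\xi=\theta+\phi-s\operatorname{Im}\Gamma(\theta+\phi).
\]
As $\operatorname{Im}\Gamma$ vanishes on $\frac\pi2\Z$, the functions $\Gamma(\xi)$ and $\Gamma(\theta+\phi)$ have their corners at the same points. By (B2), their difference has norm $O(s)$. Hence, in $\cB$,
\[
e^{-i\phi}\bw=\bx-sG_\phi+O(s^2),\qquad
\bk:=e^{-i\phi}\Gamma(\xi)\bw=G_\phi+O(s).
\]
Inserting this in \eqref{eq:PG} gives
\[
s\,\cP(G_\phi,G_\phi)\le\delta+|\cP(\bx,\bk)|+Ks^2\norm\cP .
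\]
By \eqref{eq:CS1} with $\tau=s^2$,
\[
\cP(G_\phi,G_\phi)\le Ks\norm\cP+K\Delta s^{-3}.
\]
By \eqref{eq:CS2}, a bound of the same form holds for $|\cP(\zeta G_\phi,\zeta'G_{\phi'})|$, for all $\phi,\phi'$ and all unimodular constants $\zeta,\zeta'$.

Lemma~\ref{lem:fourier} expresses each $\bh$ of norm one as $\int G_\phi\,d\nu(\phi)$, with $\nu$ of total variation at most $K$. The form $\cP$ involves only point evaluations, so it commutes with these integrals. We conclude that
\[
\norm\cP\le Ks\norm\cP+K\Delta s^{-3},
\]
with $K$ independent of $s$. Fixing a small absolute value of $s$ gives $\norm\cP\le K\Delta$. By \eqref{eq:almost}, $\Delta\le\cP(x,x)+K\delta$, and $\delta\le o(1)\norm\cP$. Therefore $\norm\cP\le K\cP(x,x)$ for small $\eps$. Together with Step 2, this proves the lemma.
\end{proof}

\section{Proof of Lemma \ref{lem:anti}}\label{sec:anti}

We return to real functions. The definition of $\cE_1$ gives
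\begin{equation}\label{eq:E1}
\cE_1(Jh,Jk)=-\cE_1(h,k),\qquad\cE_1(Jh,k)=\cE_1(h,Jk).
\end{equation}
Let $(a,b,\kappa)$ be a $\sigma$-triple, and let $\tilde b$ be an antiperiodic function equal to $b$ on $\Theta$. If $a,\tilde b,\kappa$ have norm $O(1)$, then \eqref{eq:split} and \eqref{eq:SP} give
\begin{equation}\label{eq:basic}
|\cE_1(a,b)+\cL_1(\kappa)|\le KN\bigl(1+\norm{\tilde b-a}/\eps\bigr).
\end{equation}
We say that a function \emph{lives on} an interval $I$ if it vanishes outside $I+\pi\Z$. We first extract two local estimates from \eqref{eq:basic}.

\begin{lemma}\label{lem:local}
Let $I$ be a closed interval, and let $g,\tilde g,h,k\in\cB$ be antiperiodic.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|I|<\pi/2$, $g$ lives on $I$, $\tilde g=g^\#$ on $\Theta$, and $g,\tilde g$ have norm $O(1)$, then
\[
|\cE_1(g,g^\#)|+|\cE_1(g,Jg^\#)|\le KN\bigl(1+\norm{\tilde g-g}/\eps\bigr).
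\]
\item If $|I|\le49\pi/100$ and $h,k$ live on $I$, then
\[
|\cE_1(h,k)|\le KN\norm h\norm k/\eps,\qquad
|\cE_1(h,k)+\cE_1(k,h)|\le KN\norm h\norm k .
\]
\end{enumerate}
\end{lemma}

We shall use that the cube $\chi$ of a fixed smooth periodic function satisfies
\begin{equation}\label{eq:cube}
\norm{\chi^\#-\chi}=O(\eps).
\end{equation}
This follows from (B1), since $s^3(|s|^{3\eps}-1)/\eps$ is bounded in $C^2$ on bounded intervals.

\begin{proof}
(i) Let $a=\sigma tg+Jg$. The supports of $g$ and $Jg$ are disjoint, so $(a,Ja)$ takes values in $Z_\sigma$. Thus $b=a^\#$ and $\kappa=0$. By \eqref{eq:E1},
\[
\cE_1(a,b)=(t^p-1)\,\cE_1(g,g^\#)+\sigma(t+t^{p-1})\,\cE_1(g,Jg^\#).
\]
Apply \eqref{eq:basic} with $\tilde b=\sigma t^{p-1}\tilde g+J\tilde g$, for both signs. Since $t\to e^{-z}\in(\frac14,\frac13)$, the claim follows.

(ii) Fix an antiperiodic $\chi$, the cube of a smooth function, which equals $1$ on $I$ and lives on a slightly larger interval of length less than $\pi/2$. We use translates of one such function, so the constants do not depend on $I$. Consider
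\[
g=\chi+f,\qquad\text{with $f$ antiperiodic, living on $I$, and }\norm f\le\tfrac12 .
\]
By (B1) and \eqref{eq:cube}, $\norm{g^\#-g}=O(\eps)$.

Let $h$ be either $g$ itself or an antiperiodic function living on $I$ with $\norm h\le1$. For $|s|\le\frac18$, put $a=sh-Jg$. On the support of $g$ we have $(a,Ja)=(sh,g)$ and $|sh|\le t|g|$. So \eqref{eq:round} gives, for both signs,
\begin{align*}
b&=(p-1)s|g|^\eps h+\sigma pMg^\#-Jg^\#,\\
\kappa&=(p-1)\bigl(|g|^p+\sigma(t^{-1}-t)s\,hg^\#-s^2|g|^\eps h^2\bigr).
\end{align*}
Here $\norm{b-a}=O(\eps)$ and $\norm\kappa=O(1)$. By \eqref{eq:basic}, the quadratic polynomial $s\mapsto\cE_1(a,b)+\cL_1(\kappa)$ is $O(N)$ on $[-\frac18,\frac18]$, so its coefficients are $O(N)$. The coefficient of $s^2$, and the difference between the coefficients of $s$ for the two signs, give
\begin{align}
\cE_1(h,|g|^\eps h)-\cL_1(|g|^\eps h^2)&=O(N),\label{eq:quad}\\
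pM\,\cE_1(h,g^\#)+(p-1)(t^{-1}-t)\,\cL_1(hg^\#)&=O(N).\label{eq:lin}
\end{align}

Taking $h=g$ in \eqref{eq:quad} and using (i), we get $\cL_1(|g|^p)=O(N)$. If $F$ is $\pi$-periodic, lives on $I$ and has small norm, we can choose $g$ with $|g|^p=|\chi|^p+F$. Subtracting the case $g=\chi$ and rescaling, we obtain
\[
|\cL_1(F)|\le KN\norm F\qquad\text{for all $\pi$-periodic $F$ living on $I$.}
\]

Now let $h$ live on $I$. With $g=\chi$, \eqref{eq:quad} gives $\cE_1(h,h)=O(N)$. Polarization proves the second inequality in (ii). Since $pM\ge\eps/K$, \eqref{eq:lin} gives $\cE_1(h,g^\#)=O(N/\eps)$. If $k$ lives on $I$ and has small norm, choose $g$ with $g^\#=\chi^\#+k$, and subtract the case $g=\chi$. This proves the first inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anti}]
Write $\cF(h,k)=\cE_1(h,Jk)$. We must show that $\cF(x,x^\#)=O(\lambda N/\eps)$. We use two smooth partitions of unity by $\pi$-periodic functions.

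The fine partition is $(\psi_j)_{j\in\Z/100\Z}$, where $\psi_j$ lives within distance $\pi/100$ of $j\pi/100$. Call a pair $(j,l)$ \emph{near} if its cyclic distance is at most $2$, and \emph{far} otherwise. Then $\cF=\cF_{\rm near}+\cF_{\rm far}$, where
\[
\cF_{\rm near}(h,k)=\sum_{(j,l)\text{ near}}\cF(\psi_jh,\psi_lk).
\]
For a far pair, $\psi_jh$ and $J(\psi_lk)$ live on a common interval of length at most $49\pi/100$. The set of far pairs is symmetric. Hence Lemma~\ref{lem:local}(ii) and \eqref{eq:E1} give
\begin{equation}\label{eq:far}
|\cF_{\rm far}(h,k)|\le KN\norm h\norm k/\eps,\qquad
|\cF_{\rm far}(h,h)|\le KN\norm h^2 .
\end{equation}

The coarse partition is $\chi_i=\varphi_i^3/\sum_j\varphi_j^3$, for $i\in\Z/8\Z$. Here $\varphi_i\ge0$ is smooth, and is positive exactly at distance less than $3\pi/32$ from $i\pi/8+\pi\Z$. Both $\chi_i$ and $\chi_i+\chi_{i+1}$ are cubes of smooth functions, since their sum is $1$ near the intersection of their supports. Put
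\[
g_i=\chi_ix,\qquad g_i^+=(\chi_i+\chi_{i+1})x .
\]
These functions live on intervals of length at most $5\pi/16$.

Let $g=\chi x$ be any of the functions $x,g_i,g_i^+$, and put $\tilde g=\chi^\#\tilde x$. Then $\tilde g=g^\#$ on $\Theta$, and $\norm{\tilde g-g}\le K\lambda$ by \eqref{eq:xtilde} and \eqref{eq:cube}. So \eqref{eq:far} yields
\begin{equation}\label{eq:far2}
\cF_{\rm far}(g,g^\#)=\cF_{\rm far}(g,g)+\cF_{\rm far}(g,\tilde g-g)=O(\lambda N/\eps).
\end{equation}
For $g=g_i$ and $g=g_i^+$, Lemma~\ref{lem:local}(i) also gives $\cF(g,g^\#)=O(\lambda N/\eps)$. Therefore
\begin{equation}\label{eq:near}
\cF_{\rm near}(g,g^\#)=O(\lambda N/\eps)\qquad\text{for }g=g_i\text{ and }g=g_i^+ .
\end{equation}

Suppose that $\psi_j(\theta)\psi_l(\theta')\ne0$ for a near pair. The distance from $\theta$ to $\theta'$ modulo $\pi$ is then at most $4\pi/100$. Nonadjacent functions $\chi_i$ have supports at distance at least $\pi/16>4\pi/100$. Thus, for some $n$, all $\chi_i$ other than $\chi_n$ and $\chi_{n+1}$ vanish at both points. It follows that
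\[
x(\theta)x(\theta')^\#=\sum_i\bigl[g_i^+(\theta)g_i^+(\theta')^\#-g_i(\theta)g_i(\theta')^\#\bigr].
\]
Indeed, the term $g_n^+$ gives the left side, while the terms $g_{n-1}^+$ and $g_{n+1}^+$ cancel the terms $g_n$ and $g_{n+1}$. Consequently
\[
\cF_{\rm near}(x,x^\#)=\sum_i\bigl[\cF_{\rm near}(g_i^+,(g_i^+)^\#)-\cF_{\rm near}(g_i,g_i^\#)\bigr],
\]
which is $O(\lambda N/\eps)$ by \eqref{eq:near}. Adding \eqref{eq:far2} for $g=x$ completes the proof.
\end{proof}

\section{Proof of Lemma \ref{lem:example}}\label{sec:example}

\begin{proof}[Proof of Lemma~\ref{lem:example}]
Realize $\ell_p^3$ as $\R^3$ with $\norm u^p=|u_0|^p+\frac12|u_1|^p+\frac12|u_2|^p$, and use the same weights in the duality pairing. Put
\[
\gamma=\frac{t^2-t^{2p-2}}{1-t^{2p}}=O(\eps),
\]
and define operators $T_0$ and $S$ by
\begin{align*}
\langle T_0u,k\rangle&=\tfrac12\sum_{i=1}^2(u_0k_i-u_ik_0),\\
\langle Su,k\rangle&=u_2k_1-u_1k_2+\gamma(u_1k_1-u_2k_2).
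\end{align*}
The function
\[
\Phi(u)=\langle Su,u^\#\rangle=R(u_1,u_2)+\gamma(|u_1|^p-|u_2|^p)
\]
vanishes when $u_2/u_1\in\{1,-t^2,-t^{-2}\}$. Moreover, $\Phi/\eps$ is bounded on the unit sphere. It is also Lipschitz on compact sets where $u_1u_2\ne0$. Both bounds are uniform for small $\eps$.

Fix a unit vector $u$ and a sign $\sigma$. Define $d\ge0$ by
\[
\eps d^2=M-\sigma\langle T_0u,u^\#\rangle
=\tfrac12\sum_{i=1}^2\bigl[M\norm{(u_i,u_0)}_p^p-\sigma R(u_i,u_0)\bigr].
\]
We claim that $|\Phi(u)|\le K\eps d$. Only small values of $d$ need to be considered. By \eqref{eq:hyp} and the convergence and nondegeneracy noted after it,
\[
M\norm F_p^p-\sigma R(F)\ge K^{-1}\eps\,\norm F_p^p\,\angle(F,Z_\sigma)^2
\]
for small $\eps$, where $\angle$ denotes angular distance. One of the two vectors $(u_i,u_0)$ has norm at least $1$, and its direction is therefore close to $Z_\sigma$. This forces $|u_0|\ge1/K$. Applying the inequality to both vectors, we see that each of $u_1,u_2$ is within $Kd$ of $\{-\sigma tu_0,\sigma u_0/t\}$. The function $\Phi$ vanishes at the four resulting points, and the claim follows.

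For $T=T_0+\tau S$ with $\tau>0$, we obtain
\[
\sigma\langle Tu,u^\#\rangle\le M-\eps d^2+K\tau\eps d\le M+K^2\eps\tau^2 .
\]
Hence $v(T)\le M(1+K_1\tau^2)$, for an absolute constant $K_1\ge1$.

To estimate the norm, test $T$ on $u=(1,-s,s)$ and on the norm-one functional $k=(0,1,1)$. For small $\eps$,
\[
\norm T\ge\frac{1+2\tau s(1-\gamma)}{(1+s^p)^{1/p}}\ge\frac{1+\tau s}{1+s^p}.
\]
Choose $s=(8K_1)^{-1/\eps}$ and $\tau=s/(2K_1)$. With $y=s^2/K_1$, we get
\[
\frac{v(T)}{\norm T}\le M\,\frac{(1+y/4)(1+y/8)}{1+y/2}\le M\Bigl(1-\frac y{16}\Bigr).
\]
Since $M\ge\eps/K$, we have $My/16\ge e^{-C/\eps}$ for an absolute $C$.
\end{proof}

\section{Proof of Lemma \ref{lem:fourier}}\label{sec:fourier}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
We work on the circle $\R/\frac\pi2\Z$, with the operator $\mathcal D=d^2/d\xi^2+4$. Its symbol $4-16n^2$ on $e^{4in\xi}$ never vanishes. In \eqref{eq:Gamma}, the imaginary part of $\Gamma$ is $C^1$ on the circle, while the derivative of the real part jumps by $4z$ at $0$. Thus
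\[
\mathcal D\Gamma=4z\,\delta_0+4\Lambda-i(L''+4L),
\]
where $L''$ is the classical derivative on $(0,\pi/2)$.

It suffices to show that no Fourier coefficient of this measure vanishes. In that case, Wiener's lemma makes it invertible in the convolution algebra $\mathbb C\delta_0\oplus L_1$, since the coefficient of $\delta_0$ is also nonzero. Then $\nu=(\mathcal D\Gamma)^{-1}*\mathcal Dg$ has total variation at most $K\norm g$ and satisfies $\Gamma*\nu=g$. Its reflection is the required measure.

Put $\tau=\tanh(z/2)=\tan(\pi/4-\alpha_0)$, and define
\[
\ell(\psi)=L(\pi/4-\psi)=2\operatorname{artanh}(\tau\tan\psi),\qquad Q=\ell''+4\ell .
\]
These functions are odd, and their Taylor series have nonnegative coefficients and converge on $[0,\pi/4]$. So they are nonnegative and convex on that interval.

The zeroth Fourier coefficient of $\mathcal D\Gamma$ is $4z+2\pi\Lambda>0$. For $n\ne0$, the $n$th coefficient differs from $4z$ by at most
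\[
2\int_0^{\pi/4}Q(\psi)\,|\sin4n\psi|\,d\psi\le\frac4\pi\int_0^{\pi/4}Q .
\]
To verify this inequality, consider an interval between consecutive zeros of the sine, and symmetrize $Q$ about its midpoint. By convexity, the symmetrized function increases with the distance from the midpoint, whereas $|\sin4n\psi|$ decreases. Chebyshev's integral inequality then applies, and the mean of $|\sin|$ is $2/\pi$.

It remains to check that $\int_0^{\pi/4}Q<\pi z$. Since $1.19<z<1.2$,
\begin{gather*}
\ell'(\pi/4)=2\sinh z<3.02,\qquad \ell'(0)=2\tau>1.06,\\
\ell(0)=0,\qquad \ell(\pi/8)=2\operatorname{artanh}\bigl((\sqrt2-1)\tau\bigr)<0.46,\qquad \ell(\pi/4)=z<1.2 .
\end{gather*}
The trapezoidal rule with two intervals bounds the integral of the convex function $\ell$ from above. Hence
\[
\int_0^{\pi/4}Q<3.02-1.06+\frac\pi4\,(2\cdot0.46+1.2)<3.63<\pi z.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

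\bibitem{Chi} R.~Chiclana, \emph{The numerical index of two-dimensional real $\ell_p$ spaces}, arXiv:2606.01675 (2026).

\bibitem{Col} Colbrook, manuscript on the numerical index of real $\ell_p^3$, as reported in \cite{Per}.

\bibitem{DMPW} J.~Duncan, C.~M.~McGregor, J.~D.~Pryce and A.~J.~White, \emph{The numerical index of a normed space}, J. London Math. Soc. (2) \textbf{2} (1970), 481--488.

\bibitem{EK} E.~Ed-dari and M.~A.~Khamsi, \emph{The numerical index of the $L_p$ space}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2019--2025.

\bibitem{KMP} V.~Kadets, M.~Mart\'in and R.~Pay\'a, \emph{Recent progress and open questions on the numerical index of Banach spaces}, RACSAM \textbf{100} (2006), 155--182.

\bibitem{MMP1} M.~Mart\'in, J.~Mer\'i and M.~Popov, \emph{On the numerical index of real $L_p(\mu)$-spaces}, Israel J. Math. \textbf{184} (2011), 183--192.

\bibitem{MMP2} M.~Mart\'in, J.~Mer\'i and M.~Popov, \emph{On the numerical radius of operators in Lebesgue spaces}, J. Funct. Anal. \textbf{261} (2011), 149--168.

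\bibitem{MMPR} M.~Mart\'in, J.~Mer\'i, M.~Popov and B.~Randrianantoanina, \emph{Numerical index of absolute sums of Banach spaces}, J. Math. Anal. Appl. \textbf{375} (2011), 207--222.

\bibitem{MQ1} J.~Mer\'i and A.~Quero, \emph{On the numerical index of absolute symmetric norms on the plane}, arXiv:2002.07529.

\bibitem{MQ2} J.~Mer\'i and A.~Quero, \emph{On the numerical index of the real two-dimensional $L_p$ space}, arXiv:2205.08807.

\bibitem{MZ} Monika and B.~Zheng, \emph{The numerical index of $\ell_p^2$}, Linear Multilinear Algebra \textbf{71} (2023).

\bibitem{Per} M.~A.~Perelmuter, \emph{A strict numerical-index bound for complex Lebesgue spaces}, arXiv:2611.39571 (2026).

\end{thebibliography}

\end{document}
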